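\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lr}{\Lambda_{\mathrm r}}
\newcommand{\Lur}{\Lambda_{\mathrm{ur}}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Dimension theorems for normal subgroups of free groups]
{A Short Proof of the Dimension Theorems for Normal Subgroups of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
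Jaerisch determined the Hausdorff dimension of the radial limit set of a
normal subgroup $N$ of a free group $F_d$ with respect to a conformal graph
directed Markov system. He did the same for its multifractal level sets, and
related these dimensions to the amenability of $F_d/N$. We give a short proof
of these theorems which uses no previous results on group extensions of Markov
shifts. The dimension gap for non-amenable quotients follows directly from the
ergodic theorem and Kesten's criterion. All statements involving symmetry or
divergence follow from one inequality for sums over first passages, and the
dimension formulae follow from one Cantor set construction. The proof also
shows that asymptotic symmetry suffices for the strict lower bound by half of
the maximal dimension, and that divergence of the Poincar\'e series forces
$F_d/N$ to have subexponential growth.
\end{abstract}

\maketitle

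\section{Introduction and Statement of Results}

The purpose of this paper is to give a simple proof of the two main theorems
of Jaerisch \cite{J14}. They describe how the size of certain conformal
fractals attached to a normal subgroup of a free group depends on the quotient
group. We first recall the setting.

Let $F_d$ be the free group on $g_1,\dots,g_d$, where $d\ge2$, and put
$I:=\{g_1^{\pm1},\dots,g_d^{\pm1}\}$. By a \emph{word} we mean a finite reduced
word over $I$, possibly empty, so that words are the elements of $F_d$. We
write $|\omega|$ for the length of $\omega$ and $\Sigma^n$ for the set of words
of length $n$. Let $\Sigma$ be the space of infinite reduced words, with left
shift $\sigma$. The prefix of length $n$ of $\tau\in\Sigma$ is $\tau_{|n}$, and
$[\omega]\subset\Sigma$ is the set of points with prefix $\omega$.

Throughout, $N$ is a non-trivial normal subgroup of $F_d$, and $G:=F_d/N$.
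Elements of $G$ are cosets, and thus sets of words. The coset of $\omega$ is
denoted by $\overline\omega$, and the identity of $G$ by $\id$. The
\emph{radial} and \emph{uniformly radial} limit sets of $N$ are
\begin{align*}
\Lr(N)&:=\{\tau\in\Sigma:\ (\overline{\tau_{|n}})_{n\in\N}
  \text{ takes some value infinitely often}\},\\
\Lur(N)&:=\{\tau\in\Sigma:\ (\overline{\tau_{|n}})_{n\in\N}
  \text{ takes only finitely many values}\}.
\end{align*}
Thus $\Lur(N)\subset\Lr(N)$ and $\Lr(F_d)=\Sigma$.

Let $\Phi$ be a conformal graph directed Markov system associated to $F_d$,
with coding map $\pi_\Phi:\Sigma\to\R^D$ and geometric potential $\zeta$ (see
Section \ref{sub:prelim}). Let $\psi:\Sigma\to\R$ be H\"older continuous. For
$\varphi\in\{\psi,\zeta\}$ set
$S_\omega\varphi:=\sup_{[\omega]}\sum_{i=0}^{|\omega|-1}\varphi\circ\sigma^i$.
Given $\beta,u\in\R$, we assign to a word $\omega$ and to a set of words $U$
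the weights
\[
w_{\beta,u}(\omega):=\e^{\beta S_\omega\psi+uS_\omega\zeta},\qquad
w_{\beta,u}(U):=\sum_{\omega\in U}w_{\beta,u}(\omega).
\]
The \emph{free energy function} and the \emph{exponent of convergence} are
\[
t_N(\beta):=\inf\{u\in\R:w_{\beta,u}(N)<\infty\},\qquad \delta_N:=t_N(0).
\]
We abbreviate $t:=t_{F_d}$ and $\delta:=\delta_{F_d}$. The triple
$(N,\Phi,\psi)$ is of \emph{divergence type in $\beta$} if
$w_{\beta,t_N(\beta)}(N)=\infty$.

The following symmetry conditions are those of \cite{J14}. The triple
$(N,\Phi,\psi)$ is \emph{asymptotically symmetric} if, for all $\beta,u\in\R$,
there are $c_n>0$ and $N_n\in\N$ with $c_n^{1/n}\to1$ and $N_n/n\to0$ such
that, for all large $n$,
\begin{equation}\label{eq:asym}
w_{\beta,u}(g\cap\Sigma^n)\le c_n\sum_{|k-n|\le N_n}
w_{\beta,u}(g^{-1}\cap\Sigma^k)\qquad\text{for every }g\in G.
\end{equation}
It is \emph{symmetric} if, in addition, $(c_n)$ can be taken bounded. Let $p$
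be the greatest common divisor of the lengths of the non-empty cyclically
reduced words in $N$, and let $G_0$ be the set of cosets containing a word of
length divisible by $p$. The triple is \emph{symmetric on average in $\beta$}
if
\begin{equation}\label{eq:average}
\sup_{g\in G_0}\ \limsup_{n\to\infty}\
\frac{\sum_{k=1}^n w_{\beta,t_N(\beta)}(g\cap\Sigma^{kp})}
     {\sum_{k=1}^n w_{\beta,t_N(\beta)}(g^{-1}\cap\Sigma^{kp})}<\infty.
\end{equation}
(For $g\notin G_0$ both sums are empty.) When these terms are applied to a pair
$(N,\Phi)$, it is understood that $\psi=0$ and $\beta=0$.

\begin{thm}\label{thm:one}
For $\Phi$ and $N$ as above, the following holds.
\begin{enumerate}
\item $\dim_H\pi_\Phi(\Lur(N))=\dim_H\pi_\Phi(\Lr(N))=\delta_N>0$. In
particular, $\dim_H\pi_\Phi(\Lr(F_d))=\delta$.
\item If $G$ is non-amenable, then $\delta_N<\delta$.
\item Let $(N,\Phi)$ be asymptotically symmetric.
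\begin{enumerate}
\item If $G$ is amenable, then $\delta_N=\delta$.
\item In any case, $\delta_N>\delta/2$.
\end{enumerate}
\item Let $(N,\Phi)$ be of divergence type.
\begin{enumerate}
\item The group $G$ has subexponential growth, and hence is amenable.
\item The equality $\delta_N=\delta$ holds if and only if $(N,\Phi)$ is
symmetric on average.
\end{enumerate}
\end{enumerate}
\end{thm}

The second theorem concerns the level sets
\[
\mathcal F(\alpha):=\Bigl\{\tau\in\Sigma:\lim_{n\to\infty}
\frac{\sum_{i=0}^{n-1}\psi(\sigma^i\tau)}
     {\sum_{i=0}^{n-1}\zeta(\sigma^i\tau)}=\alpha\Bigr\},\qquad\alpha\in\R.
\]
Let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum of
$\{\alpha:\mathcal F(\alpha)\ne\emptyset\}$, and put
\[
D_N(\alpha):=\dim_H\pi_\Phi\bigl(\Lr(N)\cap\mathcal F(\alpha)\bigr),\qquad
D(\alpha):=\dim_H\pi_\Phi\bigl(\mathcal F(\alpha)\bigr).
\]
The function $t_N$ is convex by H\"older's inequality. We write $\partial t_N$
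for its subdifferential, $t_N^*$ for its convex conjugate, and
$J_N:=-\Int(\partial t_N(\R))$.

\begin{thm}\label{thm:two}
For $\Phi$, $\psi$ and $N$ as above with $\alpha_-<\alpha_+$, the following
holds.
\begin{enumerate}
\item We have $J_N\subset(\alpha_-,\alpha_+)$, with equality if $(N,\Phi,\psi)$
is asymptotically symmetric. For $\alpha\in J_N$,
\[
\dim_H\pi_\Phi\bigl(\Lur(N)\cap\mathcal F(\alpha)\bigr)=D_N(\alpha)
=-t_N^*(-\alpha)>0.
\]
\item If $G$ is non-amenable, then $D_N(\alpha)<D(\alpha)$ for all
$\alpha\in(\alpha_-,\alpha_+)$.
\item Let $(N,\Phi,\psi)$ be asymptotically symmetric and let
$\alpha\in(\alpha_-,\alpha_+)$.
\begin{enumerate}
\item If $G$ is amenable, then $D_N(\alpha)=D(\alpha)$.
\item In any case, $D_N(\alpha)>D(\alpha)/2$.
\end{enumerate}
\item Let $(N,\Phi,\psi)$ be of divergence type in $\beta$.
\begin{enumerate}
\item The group $G$ has subexponential growth, and hence is amenable.
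\item If $D_N(\alpha)=D(\alpha)$ for some $\alpha\in-\partial t(\beta)$, then
$(N,\Phi,\psi)$ is symmetric on average in $\beta$.
\item If $(N,\Phi,\psi)$ is symmetric on average in $\beta$, then
$D_N(\alpha)=D(\alpha)$ for all $\alpha\in(-\partial t_N(\beta))\cap J_N$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{J14}, with two small improvements.
There, the inequalities in (3b) are shown to be strict only in the symmetric
case, and the conclusion in (4a) is amenability. We do not prove the conjecture
of \cite{J16}, which predicts that $G$ in (4a) is even a recurrent group.
\end{rem}

\subsection{Related results and earlier proofs}

For constant $\zeta$, parts (2) and (3) of Theorem \ref{thm:one} are the
cogrowth theorems of Grigorchuk \cite{Gri80} and Cohen \cite{Coh82}. For
Kleinian groups, the counterpart of (1) is due to Bishop and Jones \cite{BJ97},
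that of (2) and (3a) to Brooks \cite{Bro85}, that of (3b) to Falk and Stratmann
\cite{FS04} and Roblin \cite{Rob05}, and that of (4b) to Matsuzaki and Yabuki
\cite{MY09}.

The proof in \cite{J14} rests on three other papers on group extensions of
Markov shifts. Part (2) comes from Stadlbauer's extension of Kesten's criterion
\cite{Sta13}, and (3a) from the study of the extended transfer operator in
\cite{J15}. Part (4) and the strictness in (3b) come from \cite{J16}, which in
turn uses Sarig's theory of recurrent potentials \cite{Sar01} and Zimmer's
amenable actions \cite{Zim78}. The dimension formulae are obtained from the
multifractal formalism of an induced system with infinitely many generators.

Stadlbauer's theorem has since been reproved and extended in two ways. Coulon,
Dal'Bo and Sambusetti \cite{CDS18} and Dougall \cite{Dou19} analyse transfer
operators twisted by a unitary representation. Coulon, Dougall, Schapira and
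Tapie \cite{CDST25} and Dougall \cite{Dou21} construct twisted Patterson
measures and then exploit ergodicity. The argument in \cite{Dou21}, where
Birkhoff averages of a test function are integrated against the twisted
measure, is the closest to our proof of (2). We apply the ergodic theorem at
finite times to the Gibbs measure itself, so that no twisted measure has to be
constructed. The papers just mentioned also cover shifts or group actions more
general than those considered here.

Our other arguments adapt familiar ideas. Factoring a Green function through
first passages, and bounding an operator norm by means of a positive
superharmonic function, are standard for random walks \cite{Woe00}. Positive
eigenfunctions or conformal densities are also the basis of the treatment of
amenable quotients by Roblin \cite{Rob05} and by Dougall and Sharp \cite{DS21}.
Inserting fixed words to gain an exponential factor is a common device in
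growth problems, and a counting proof of the strict bound by one half for
isometric actions was given by Arzhantseva and Cashen \cite{AC20}. Our Cantor
set is built in the manner of \cite{BJ97}, with an additional rule which keeps
a Birkhoff sum bounded.

\subsection{Plan of the paper}

Section \ref{sec:words} contains the preliminaries on weights and a way of
joining two words without cancellation. In Section \ref{sec:gdms} we express
the Hausdorff dimensions in terms of $t_N$. In Section \ref{sec:cosets} we
compare $t_N$ with $t$. The non-amenable case is Proposition \ref{prop:gap},
and all remaining comparisons follow from Lemma \ref{lem:key}. The theorems are
deduced in Section \ref{sec:proof}.

Apart from textbook analysis and ergodic theory, we quote only Theorem
\ref{thm:classical}, Fact \ref{fact:geometry} and Theorem \ref{thm:kesten}. The
first two do not involve $N$, and the third is Kesten's characterisation of
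amenability.

\section{Thermodynamic Formalism for Reduced Words}\label{sec:words}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The constant may depend on $\Phi,\psi,N,\alpha,\beta$
and on a bounded interval containing $u$. It does not depend on the words, sets
of words, lengths or elements of $G$ involved. When $\beta$ is fixed we write
$w_u$ for $w_{\beta,u}$.

The potential $\zeta$ is H\"older continuous and negative, so
$-S_\omega\zeta\asymp|\omega|$. For $\varphi\in\{\psi,\zeta\}$, H\"older
continuity shows that $\sum_{i<|\omega|}\varphi\circ\sigma^i$ differs from
$S_\omega\varphi$ on $[\omega]$ by a uniformly bounded amount. Consequently,
\begin{equation}\label{eq:mult}
w_u(\omega\eta)\asymp w_u(\omega)w_u(\eta)
\qquad\text{whenever the concatenation $\omega\eta$ is reduced.}
\end{equation}
Define the pressure
\[
\mathcal P_N(\beta,u):=\limsup_{n\to\infty}\frac1n\log w_{\beta,u}(N\cap\Sigma^n).
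\]
It is finite because $N$ is infinite. Raising $u$ by $\varepsilon$ lowers it by
an amount comparable to $\varepsilon$. The root test therefore gives the
following.

\begin{fact}\label{fact:pressure}
The function $u\mapsto\mathcal P_N(\beta,u)$ is continuous and strictly
decreasing, and its unique zero is $t_N(\beta)$. In particular, $t_N$ is finite
and $t_N\le t$.
\end{fact}

Since $\Sigma$ is a mixing subshift of finite type and
$\mathcal P_{F_d}(\beta,t(\beta))=0$, two classical results apply. For the
first see \cite[Chapter 1]{Bow75}, and for the second see \cite{PW97,Sch99}.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item For each $\beta$ there is an ergodic $\sigma$-invariant probability
measure $\mu$ on $\Sigma$ with $\mu[\omega]\asymp w_{\beta,t(\beta)}(\omega)$
for all words $\omega$.
\item If $\alpha_-<\alpha_+$, then $-\partial t(\R)=(\alpha_-,\alpha_+)$.
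\end{enumerate}
\end{thm}

\begin{lem}\label{lem:loops}
There are $\ell\in\N$ and words $\gamma_a\in N\cap\Sigma^\ell$, $a\in I$, such
that $\gamma_a$ begins with $a$ and ends with $a^{-1}$. Moreover,
$p\in\{1,2\}$, and if $p=2$ then all words in $N$ have even length.
\end{lem}

\begin{proof}
Fix a non-empty word $\rho=\rho_1\cdots\rho_k\in N$. Given $a$, choose a letter
$x\notin\{a^{-1},\rho_1^{-1},\rho_k\}$, which is possible as $\card I\ge4$. Put
$\gamma_a:=ax\rho x^{-1}a^{-1}$. For $a\ne a'$ the words $\gamma_a\gamma_{a'}$
and $a\gamma_aa^{-1}\gamma_{a'}$ lie in $N$ and are cyclically reduced. Their
lengths differ by $2$, so $p$ divides $2$. The last assertion holds because
cyclic reduction preserves membership of $N$ and the parity of the length.
\end{proof}

For words $\omega$ and $\eta$, choose a letter $a$ which is neither the inverse
of the last letter of $\omega$ nor the first letter of $\eta$. We take the first
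such letter in a fixed ordering of $I$, and define
\[
\omega\star\eta:=\omega\gamma_a\eta.
\]
This word is reduced, has length $|\omega|+\ell+|\eta|$, and satisfies
\begin{equation}\label{eq:star}
\overline{\omega\star\eta}=\overline\omega\,\overline\eta,\qquad
w_u(\omega\star\eta)\asymp w_u(\omega)w_u(\eta).
\end{equation}
A set $U$ of words is \emph{prefix-free} if none of its elements is a proper
prefix of another. In that case
\begin{equation}\label{eq:inj}
(\omega,\eta)\mapsto\omega\star\eta\quad\text{is injective on }U\times F_d.
\end{equation}
Indeed, $\omega$ is the only prefix of $\omega\star\eta$ in $U$, and $\eta$ is
what remains after the next $\ell$ letters.

\section{Hausdorff Dimension of Radial Limit Sets}\label{sec:gdms}

\subsection{Preliminaries}\label{sub:prelim}

A conformal graph directed Markov system $\Phi$ is \emph{associated to $F_d$} if
its vertex set is $I$, its edges are the words $aa'\in\Sigma^2$, and all edge
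paths are admissible \cite[Section 3]{J14}. Thus we are given compact connected
sets $X_a=\overline{\Int X_a}\subset\R^D$ and injective contractions
$\phi_{aa'}:X_{a'}\to X_a$. Conformality is meant in the sense of Mauldin and
Urba\'nski \cite[Section 4.2]{MU03}. It comprises conformal extensions of the
maps with H\"older continuous derivative norms, a cone condition, and the open
set condition, which says that the sets $\phi_{aa'}(\Int X_{a'})$ are pairwise
disjoint.

For $\omega\in\Sigma^n$ with $n\ge2$, put
$\phi_\omega:=\phi_{\omega_1\omega_2}\circ\dots\circ\phi_{\omega_{n-1}\omega_n}$
and $X_\omega:=\phi_\omega(X_{\omega_n})$. Then $\pi_\Phi(\tau)$ is the unique
point of $\bigcap_nX_{\tau_{|n}}$, and
$\zeta(\tau):=\log|\phi'_{\tau_1\tau_2}(\pi_\Phi(\sigma\tau))|$. We use the
following standard consequences of bounded distortion and the open set
condition \cite[Sections 4.1 and 4.2]{MU03}.

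\begin{fact}\label{fact:geometry}
The set $X_\omega$ has diameter $\lesssim\e^{S_\omega\zeta}$ and contains an
open ball $B_\omega$ of radius $\gtrsim\e^{S_\omega\zeta}$. These balls can be
chosen so that $B_\omega\cap B_\eta=\emptyset$ unless one of $\omega,\eta$ is a
prefix of the other.
\end{fact}

\begin{lem}\label{lem:mass}
Let $s,C>0$ and let $m$ be a probability measure on a compact set
$Y\subset\Sigma$ such that $m[\omega]\le C\e^{sS_\omega\zeta}$ for all words
$\omega$. Then $\dim_H\pi_\Phi(Y)\ge s$.
\end{lem}

\begin{proof}
For small $r>0$, take for each $\tau\in\Sigma$ the shortest prefix $\omega$
with $\e^{S_\omega\zeta}\le r$. These words form a prefix-free set and satisfy
$\e^{S_\omega\zeta}\asymp r$. By Fact \ref{fact:geometry} and a comparison of
volumes, a ball of radius $r$ meets only a bounded number of the corresponding
sets $X_\omega$. Its measure under $m\circ\pi_\Phi^{-1}$ is therefore $O(r^s)$,
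and the mass distribution principle applies.
\end{proof}

\subsection{Radial limit sets}\label{sub:radial}

Fix $\alpha\in\R$ and put
\[
y(\omega):=S_\omega\psi-\alpha S_\omega\zeta,\qquad
z(\omega):=-S_\omega\zeta,\qquad b(\beta):=t_N(\beta)+\alpha\beta.
\]
Then $|y|\lesssim z$, and $\tau\in\mathcal F(\alpha)$ if and only if
$y(\tau_{|n})/z(\tau_{|n})\to0$. Since
$\e^{\beta y-sz}=w_{\beta,s-\alpha\beta}$, the number $b(\beta)$ is the exponent
of convergence in $s$ of $\sum_{\omega\in N}\e^{\beta y(\omega)-sz(\omega)}$.

By definition, $\inf b=-t_N^*(-\alpha)$, and $\beta$ minimises $b$ if and only
if $\alpha\in-\partial t_N(\beta)$. Hence $\alpha\in J_N$ if and only if
$\beta\mapsto b(\beta)+\varepsilon\beta$ has a minimum for all small
$|\varepsilon|$. By convexity this means that
\begin{equation}\label{eq:coercive}
\alpha\in J_N\quad\Longleftrightarrow\quad
b(\beta)\to\infty\ \text{ as }|\beta|\to\infty.
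\end{equation}
To treat both main theorems at once, we work under the hypothesis
\begin{equation}\label{eq:H}\tag{H}
\alpha\in J_N,\qquad\text{or}\qquad\psi=0\ \text{ and }\ \alpha=0.
\end{equation}
In the second case $y=0$, $b\equiv\delta_N$ and $\mathcal F(0)=\Sigma$. In the
first case $y$ is unbounded above and below on $N$, since otherwise $b\le b(0)$
on a half-line. So under \eqref{eq:H} the infimum of $b$ is attained, and both
of the sets
\[
N^\pm:=\{\omega\in N:\pm y(\omega)\ge0\}
\]
are infinite.

\begin{prop}\label{prop:dim}
\leavevmode
\begin{enumerate}
\item For every $\alpha$ we have $D_N(\alpha)\le\max\{\inf b,0\}$.
\item Under \eqref{eq:H} we have
$\dim_H\pi_\Phi(\Lur(N)\cap\mathcal F(\alpha))\ge\inf b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\beta\in\R$ and $s>\max\{b(\beta),0\}$. Choose $\varepsilon>0$ with
$s':=s-\varepsilon|\beta|>b(\beta)$. For each $g\in G$,
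\[
\sum_{\omega\in g,\ |y(\omega)|\le\varepsilon z(\omega)}\e^{-sz(\omega)}
\le\sum_{\omega\in g}\e^{\beta y(\omega)-s'z(\omega)}<\infty.
\]
The second sum is finite by \eqref{eq:star}, because for a fixed word
$\eta\in g^{-1}$ the map $\omega\mapsto\eta\star\omega$ embeds $g$ in $N$. By
Fact \ref{fact:geometry}, the points with infinitely many prefixes occurring in
the first sum are mapped by $\pi_\Phi$ to a set of $s$-dimensional Hausdorff
measure zero. Every point of $\Lr(N)\cap\mathcal F(\alpha)$ is such a point for
some $g$, and $G$ is countable. Hence $D_N(\alpha)\le s$.

(2) Let $b^\pm(\beta)$ be the exponent of convergence in $s$ of
$\sum_{N^\pm}\e^{\beta y-sz}$, so that $b=\max\{b^+,b^-\}$. The functions
$b^\pm$ are finite, and they are Lipschitz because $|y|\lesssim z$. We claim
that
\[
b^+(\beta)=b^-(\beta)=b(\beta)\qquad\text{for some }\beta.
\]
This is clear if $y=0$. Otherwise, note that $b^-\le b(0)$ on $[0,\infty)$ and
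$b^+\le b(0)$ on $(-\infty,0]$. By \eqref{eq:coercive}, the difference
$b^+-b^-$ changes sign, and the claim follows.

Fix this $\beta$. We may assume that $b(\beta)>0$. Let $0<s<b(\beta)$ and put
$\widetilde w:=\e^{\beta y-sz}$. Since $s<b^\pm(\beta)$, both sequences
$(\widetilde w(N^\pm\cap\Sigma^n))_n$ are unbounded. Let
\[
K:=\sup_{\omega,\eta}|y(\omega\star\eta)-y(\omega)-y(\eta)|<\infty,
\]
and choose words $v^\pm\in N$ with $\pm y(v^\pm)\ge2K$. This is possible also
when $y=0$, because then $K=0$.

Given $n^\pm\in\N$, we define a tree of words in $N$. The root is the empty
word, and the children of a node $\omega$ are the words
\[
\begin{cases}
(\omega\star\eta)\star v^+,\quad\eta\in N^+\cap\Sigma^{n^+},
  &\text{if }y(\omega)\le0,\\
(\omega\star\eta)\star v^-,\quad\eta\in N^-\cap\Sigma^{n^-},
  &\text{if }y(\omega)>0.
\end{cases}
\]
These are distinct extensions of $\omega$ of equal length. By \eqref{eq:star},
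their total $\widetilde w$-weight is at least
$c\,\widetilde w(\omega)\,\widetilde w(N^\pm\cap\Sigma^{n^\pm})$, where $c>0$
depends neither on $\omega$ nor on $n^\pm$. We fix $n^\pm$ such that this total
is always at least $\widetilde w(\omega)$.

On passing to a child, the length and the value of $y$ change by bounded
amounts. By the choice of $v^\pm$, the value of $y$ does not decrease if
$y(\omega)\le0$ and does not increase if $y(\omega)>0$. Hence $y$ is bounded on
the tree. Let $Y\subset\Sigma$ be the compact set of limits of its branches.
Each prefix of a point of $Y$ is a node followed by a bounded number of letters.
So along such a point $y$ is bounded and only finitely many cosets occur, that
is, $Y\subset\Lur(N)\cap\mathcal F(\alpha)$.

Define a probability measure $m$ on $Y$ by dividing the mass of each node among
its children in proportion to $\widetilde w$. By induction,
$m[\omega]\le\widetilde w(\omega)$ for every node $\omega$. As $y$ is bounded on
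the tree, it follows that $m[\omega]\le C\e^{-sz(\omega)}$ for all nodes, with
some constant $C$. After enlarging $C$, the same holds for all prefixes of
points of $Y$, and thus for all words. Lemma \ref{lem:mass} gives
$\dim_H\pi_\Phi(Y)\ge s$. Finally, let $s\uparrow b(\beta)\ge\inf b$.
\end{proof}

\section{Poincar\'e Series of Cosets}\label{sec:cosets}

In this section $\beta\in\R$ is fixed.

\subsection{Amenability}

For a finitely supported function $\nu:G\to[0,\infty)$ we write
$(\nu*\xi)(g):=\sum_h\nu(h)\xi(h^{-1}g)$ and $\check\nu(g):=\nu(g^{-1})$. Let
$\|\nu\|$ be the norm of the operator $\xi\mapsto\nu*\xi$ on $\ell^2(G)$. This
norm is monotone, subadditive and submultiplicative in $\nu$, and
$\nu(\id)\le\|\nu\|\le\sum_g\nu(g)$. Let $q$ be the image in $G$ of the uniform
distribution on $I$.

\begin{thm}[Kesten \cite{Kes59}, see also Day \cite{Day64}]\label{thm:kesten}
If $G$ is amenable, then $\|\nu\|=\sum_g\nu(g)$ for every finitely supported
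$\nu\ge0$. If $G$ is non-amenable, then $\|q\|<1$.
\end{thm}

The idea of the next proof is that, by the ergodic theorem, a long random word
is hardly changed in law if we prescribe the distribution of a short piece at a
random position.

\begin{prop}\label{prop:gap}
If $G$ is non-amenable, then $t_N(\beta)<t(\beta)$.
\end{prop}

\begin{proof}
Let $\mu$ be the measure of Theorem \ref{thm:classical} (1). By
\eqref{eq:mult} there is $C\ge1$ such that
$\mu[\omega\eta]\le C\mu[\omega]\mu[\eta]$ whenever $\omega\eta$ is reduced. For
an integrable function $H\ge0$ on $\Sigma$, let $\nu_n^H$ be the image of the
measure $H\,d\mu$ under $\tau\mapsto\overline{\tau_{|n}}$. Put $\nu_n:=\nu_n^1$.

Fix $L\in\N$. Each $g$ in the support of the convolution power $q^{*L}$
contains a word $v_g$ of length at most $L$. Define
\[
H:=\sum_g q^{*L}(g)\,\frac{\mathbf 1_{[v_g]}}{\mu[v_g]},
\qquad\text{so that}\quad\int H\,d\mu=1.
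\]
Let $0\le k\le n-L$. We sum the inequality
$\mu[\omega v_g\eta]/\mu[v_g]\le C^2\mu[\omega]\mu[\eta]$ over the reduced words
$\omega v_g\eta$ of length $n$ with $|\omega|=k$, and obtain
\[
\nu_n^{H\circ\sigma^k}\le C^2\,\nu_k*q^{*L}*\sum_{j=0}^L\nu_{n-k-j}.
\]
The $\nu_i$ are probability measures, so the right-hand side has norm at most
$C^2(L+1)\|q\|^L$. Let $H_n$ be the average of $H\circ\sigma^k$ over
$0\le k\le n-L$. Since $1\le H_n+|H_n-1|$, we get
\[
\|\nu_n\|\le C^2(L+1)\|q\|^L+\int|H_n-1|\,d\mu.
\]
The integral tends to zero as $n\to\infty$ by the ergodic theorem. As $L$ is
arbitrary and $\|q\|<1$, we conclude that $\|\nu_n\|\to0$.

Next, $\nu_{n+k}\le C\,\nu_n*\nu_k$, so the sequence $C\|\nu_n\|$ is
submultiplicative. Since it tends to zero, it does so exponentially fast. The
same is then true of
$w_{t(\beta)}(N\cap\Sigma^n)\asymp\nu_n(\id)\le\|\nu_n\|$. Thus
$\mathcal P_N(\beta,t(\beta))<0$, and Fact \ref{fact:pressure} completes the
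proof.
\end{proof}

\subsection{First passages}

Put $u_0:=t_N(\beta)$. For $g\in G$, let $U_g$ be the set of words in $g$ which
have no proper prefix in $g$. This set is non-empty and prefix-free, and
$U_{\id}$ consists of the empty word. Define
\[
P_u(g):=\sum_{\omega\in g}w_u(\omega),\qquad f_u(g):=w_u(U_g).
\]
At the critical parameter we write
\[
w:=w_{u_0},\qquad f:=f_{u_0},\qquad W_n(g):=w(g\cap\Sigma^n).
\]
Note that $f_u(\id)=1$, and that $f_u\uparrow f$ pointwise as $u\downarrow u_0$.

\begin{lem}\label{lem:key}
For $u\in[u_0,u_0+1]$ the function $f_u$ is positive and finite, and
\begin{equation}\label{eq:key}
\sum_{\omega\in U}w_u(\omega)\,f_u(\overline\omega^{\,-1}g)\lesssim f_u(g)
\end{equation}
for every prefix-free set $U$ and every $g\in G$. If $u>u_0$, then also
$P_u(g)\asymp f_u(g)P_u(\id)$.
\end{lem}

\begin{proof}
Let $u>u_0$, so that $1\le P_u(\id)<\infty$. By \eqref{eq:star} and
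\eqref{eq:inj},
\begin{equation}\label{eq:keyP}
\sum_{\omega\in U}w_u(\omega)\,P_u(\overline\omega^{\,-1}g)\lesssim P_u(g).
\end{equation}
Taking $g=\id$ and $U$ a singleton, we see that $P_u$ is finite on $G$. Taking
$U=U_g$, we get $f_u(g)P_u(\id)\lesssim P_u(g)$. Conversely, every word in $g$
is a word in $U_g$ followed by a word in $N$, so
$P_u(g)\lesssim f_u(g)P_u(\id)$ by \eqref{eq:mult}. Substituting
$P_u\asymp P_u(\id)f_u$ into \eqref{eq:keyP} and cancelling $P_u(\id)$ gives
\eqref{eq:key}.

The constant does not depend on $u\in(u_0,u_0+1]$, so \eqref{eq:key} extends to
$u_0$ by monotone convergence. With $g=\id$ and $U=\{\omega\}$ it gives
$f(\overline\omega^{\,-1})\lesssim1/w(\omega)<\infty$.
\end{proof}

We use three special cases of \eqref{eq:key}, namely $U\subset g$, $U=U_h$ and
$U=\Sigma^n$:
\begin{align}
w(U)&\lesssim f(g)&&\text{if $U\subset g$ is prefix-free},\label{eq:A}\\
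f_u(h)f_u(h')&\lesssim f_u(hh')&&\text{for $h,h'\in G$ and $u\in[u_0,u_0+1]$},
\label{eq:B}\\
W_n*f&\lesssim f&&\text{for $n\ge0$}.\label{eq:C}
\end{align}

\subsection{Lower bounds for the free energy}

\begin{lem}\label{lem:insert}
There is $\kappa>1$ such that
$\kappa^{|\omega|}w(\omega)\lesssim f(\overline\omega)$ for all words $\omega$.
\end{lem}

\begin{proof}
Let $\omega=\omega_1\cdots\omega_n$. For $1\le i\le n$, let $\gamma^{(i)}$ be the
word $\gamma_a$ used in forming
$(\omega_1\cdots\omega_{i-1})\star(\omega_i\cdots\omega_n)$. Its first letter is
not $\omega_i$. For $T\subset\{1,\dots,n\}$, let $\omega^T$ be obtained from
$\omega$ by inserting $\gamma^{(i)}$ before $\omega_i$ for every $i\in T$. This
is a reduced word in the coset $\overline\omega$. Making the insertions one at a
time and using \eqref{eq:mult}, we find a constant $c>0$, independent of
$\omega$ and $T$, with $w(\omega^T)\ge c^{\card T}w(\omega)$.

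Suppose that $T\ne T'$, and let $i$ be the least element of their symmetric
difference. After a common prefix, one of the words $\omega^T,\omega^{T'}$
continues with the first letter of $\gamma^{(i)}$ and the other with
$\omega_i$. So the $2^n$ words $\omega^T$ are distinct and form a prefix-free
set. By \eqref{eq:A},
\[
(1+c)^nw(\omega)\le\sum_Tw(\omega^T)\lesssim f(\overline\omega).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sym}
Let $(N,\Phi,\psi)$ be asymptotically symmetric. Then $2t_N(\beta)>t(2\beta)$.
If $G$ is amenable, then $t_N(\beta)=t(\beta)$.
\end{prop}

\begin{proof}
Take $c_n$ and $N_n$ as in \eqref{eq:asym} for $u=u_0$, and put
$C_n:=c_n(2N_n+1)$, so that $C_n^{1/n}\to1$. For large $n$ we have
$\check W_n\le c_n\sum_{|k-n|\le N_n}W_k$. Hence \eqref{eq:C} gives
\begin{equation}\label{eq:adjoint}
\check W_n*f\lesssim C_nf.
\end{equation}
Evaluating at $\id$ and using Lemma \ref{lem:insert}, we obtain
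\[
\kappa^n\sum_{\omega\in\Sigma^n}w(\omega)^2
\lesssim\sum_{\omega\in\Sigma^n}w(\omega)f(\overline\omega)
=(\check W_n*f)(\id)\lesssim C_n.
\]
As $w(\omega)^2=w_{2\beta,2u_0}(\omega)$, this shows that
$\mathcal P_{F_d}(2\beta,2u_0)<0$. Therefore $t(2\beta)<2u_0$.

For the second assertion we apply Schur's test. For $\xi\ge0$ in $\ell^2(G)$,
the Cauchy--Schwarz inequality, \eqref{eq:C} and \eqref{eq:adjoint} give
\[
\sum_G(W_n*\xi)^2\le\sum_G(W_n*f)\cdot\Bigl(W_n*\frac{\xi^2}{f}\Bigr)
\lesssim\sum_G(\check W_n*f)\cdot\frac{\xi^2}{f}\lesssim C_n\sum_G\xi^2.
\]
Thus $\|W_n\|^2\lesssim C_n$. If $G$ is amenable, then $\|W_n\|=w(\Sigma^n)$ by
Theorem \ref{thm:kesten}. So $\mathcal P_{F_d}(\beta,u_0)\le0$, which means that
$t(\beta)\le u_0$. The reverse inequality always holds.
\end{proof}

\subsection{Recurrence}

\begin{lem}\label{lem:rec}
If $(N,\Phi,\psi)$ is of divergence type in $\beta$, then
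$f(g)f(g^{-1})\gtrsim1$ for all $g\in G$.
\end{lem}

\begin{proof}
Let $V$ be the set of words in $N$ with no prefix in $g$. We first show that
$w(V)<\infty$. Fix a word $v\in g$ and put $M:=\ell+|v|$. If $\omega,\omega'\in V$
and $|\omega'|\ge|\omega|+M$, then $\omega\star v$ is not a prefix of
$\omega'\star v$. Otherwise it would be a prefix of $\omega'$, although it lies
in $g$. Sorting by length modulo $M$ therefore divides the distinct words
$\omega\star v$, $\omega\in V$, into $M$ prefix-free subsets of $g$. By
\eqref{eq:star} and \eqref{eq:A}, we get $w(V)w(v)\lesssim Mf(g)<\infty$.

Every word in $N\setminus V$ is a word in $U_g$ followed by a word in $g^{-1}$.
So for $u\in(u_0,u_0+1]$, Lemma \ref{lem:key} gives
\[
P_u(\id)-w(V)\le w_u(N\setminus V)\lesssim f_u(g)P_u(g^{-1})
\lesssim f(g)f(g^{-1})P_u(\id).
\]
Now divide by $P_u(\id)$, which tends to infinity as $u\downarrow u_0$.
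\end{proof}

\begin{prop}\label{prop:rec}
Let $(N,\Phi,\psi)$ be of divergence type in $\beta$.
\begin{enumerate}
\item The group $G$ has subexponential growth, and hence is amenable.
\item We have $t_N(\beta)=t(\beta)$ if and only if $(N,\Phi,\psi)$ is symmetric
on average in $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $Q_u(g):=f_u(g)f_u(g^{-1})$ for $u\in[u_0,u_0+1]$. By \eqref{eq:B} and
Lemma \ref{lem:rec}, there is $\theta\in(0,1)$, independent of $u$, such that
\[
Q_u(gh)\ge\theta\,Q_u(g)Q_u(h)\quad\text{and}\quad Q_{u_0}(g)>\theta
\qquad\text{for all }g,h\in G.
\]
If $u>u_0$, then $w_u(\omega)\le\e^{-\varepsilon|\omega|}w(\omega)$ for some
$\varepsilon>0$. So $Q_u$ is summable by \eqref{eq:C}:
\[
\sum_gQ_u(g)\le\sum_{\omega\in F_d}w_u(\omega)f(\overline\omega^{\,-1})
\le\sum_{n\ge0}\e^{-\varepsilon n}(W_n*f)(\id)<\infty.
\]
Let $B(j)$ be the ball of radius $j$ about $\id$ in the word metric of $G$.
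Given $j\in\N$, choose $u>u_0$ so close to $u_0$ that $Q_u\ge\theta$ on the
finite set $B(j)$. Then $Q_u\ge\theta^{2k}$ on $B(jk)$ for every $k\in\N$, and
hence $\card B(jk)\le\theta^{-2k}\sum_gQ_u(g)$. It follows that
$\lim_n(\card B(n))^{1/n}\le\theta^{-2/j}$. As $j$ is arbitrary, this limit is
$1$. A subsequence of the balls is then a F\o lner sequence.

(2) Put $A_n(g):=\sum_{k=0}^nW_k(g)$. Cutting words at their first passage
through $g$ gives
\[
A_n(g)\lesssim f(g)A_n(\id).
\]
In the other direction, choose a finite set $U\subset U_g$ with
$w(U)\ge f(g)/2$, and let $M:=\ell+\max_{\omega\in U}|\omega|$. By
\eqref{eq:star} and \eqref{eq:inj},
\[
f(g)A_{n-M}(\id)\lesssim A_n(g)\qquad\text{for }n\ge M.
\]
Here $A_n(\id)\to\infty$ by assumption, while $W_k(\id)\lesssim1$ by
\eqref{eq:A}. Hence $A_{n-M}(\id)/A_n(\id)\to1$. So for each $g$ we have
$A_n(g)\asymp f(g)A_n(\id)$ for all large $n$, with constants independent of
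$g$.

By Lemma \ref{lem:loops}, all words in a coset $g\in G_0$ have length divisible
by $p$. For $g\in G_0\setminus\{\id\}$ the quotient in \eqref{eq:average} is
therefore $A_{pn}(g)/A_{pn}(g^{-1})$, and for $g=\id$ it is $1$. Thus symmetry on
average in $\beta$ is equivalent to
\begin{equation}\label{eq:fsym}
f(g)\lesssim f(g^{-1})\qquad\text{for all }g\in G_0.
\end{equation}

Assume \eqref{eq:fsym}. By Lemma \ref{lem:rec} we have $f(g^{-1})\gtrsim1$ for
$g\in G_0$, and so $w(\Sigma^{pn})\lesssim(W_{pn}*f)(\id)\lesssim1$. Since
$w(\Sigma^{k+1})\lesssim w(\Sigma^k)$, the whole sequence $(w(\Sigma^k))_k$ is
bounded. Hence $t(\beta)\le u_0$, and equality follows.

Conversely, assume $t(\beta)=u_0$, and let $\mu$ be as in Theorem
\ref{thm:classical} (1). The cylinders $[\omega]$, $\omega\in U_g$, are
disjoint, so $f(g)\asymp\sum_{\omega\in U_g}\mu[\omega]\le1$ for every $g$.
Together with Lemma \ref{lem:rec} this gives $f\asymp1$, and \eqref{eq:fsym}
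holds.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

It remains to check that the dimensions are positive and to collect the results.

\begin{lem}\label{lem:formula}
Under \eqref{eq:H} we have
\[
\dim_H\pi_\Phi\bigl(\Lur(N)\cap\mathcal F(\alpha)\bigr)=D_N(\alpha)
=\min_{\beta\in\R}\bigl(t_N(\beta)+\alpha\beta\bigr)>0.
\]
\end{lem}

\begin{proof}
We use the notation of Section \ref{sub:radial}. Let $\beta$ minimise $b$. By
Proposition \ref{prop:dim}, it suffices to show that $b(\beta)>0$. Since
$f(\id)=1$, Lemma \ref{lem:insert} gives
\[
\e^{\beta y(\omega)-b(\beta)z(\omega)}=w_{\beta,t_N(\beta)}(\omega)
\lesssim\kappa^{-|\omega|}\qquad\text{for }\omega\in N.
\]
As $N^+$ and $N^-$ are infinite, there are arbitrarily long words $\omega\in N$
with $\beta y(\omega)\ge0$. This forces $b(\beta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $\psi=0$ and $\alpha=\beta=0$. Then (1) is Lemma \ref{lem:formula}, (2) is
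Proposition \ref{prop:gap}, (3) is Proposition \ref{prop:sym}, and (4) is
Proposition \ref{prop:rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Theorem \ref{thm:classical} (2) we have
$J_{F_d}=-\partial t(\R)=(\alpha_-,\alpha_+)$. Lemma \ref{lem:formula}, applied
to $F_d$, shows that
\begin{equation}\label{eq:full}
0<D(\alpha)\le t(\beta)+\alpha\beta\qquad
\text{for }\alpha\in(\alpha_-,\alpha_+)\text{ and }\beta\in\R,
\end{equation}
with equality on the right if $\alpha\in-\partial t(\beta)$. Proposition
\ref{prop:dim} (1) gives $D_N(\alpha)\le\max\{t_N(\beta)+\alpha\beta,0\}$.
Consequently,
\begin{equation}\label{eq:implication}
\alpha\in-\partial t(\beta)\ \text{ and }\ t_N(\beta)<t(\beta)
\quad\Longrightarrow\quad D_N(\alpha)<D(\alpha).
\end{equation}

(1) The formula is Lemma \ref{lem:formula}. By \eqref{eq:coercive}, the
inequality $t_N\le t$ gives $J_N\subset J_{F_d}$. In the asymptotically
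symmetric case, Proposition \ref{prop:sym} gives
\begin{equation}\label{eq:half}
t_N(\beta)+\alpha\beta>\tfrac12\bigl(t(2\beta)+2\alpha\beta\bigr)
\qquad\text{for all }\alpha,\beta\in\R.
\end{equation}
Hence $J_{F_d}\subset J_N$, again by \eqref{eq:coercive}.

(2) Choose $\beta$ with $\alpha\in-\partial t(\beta)$, and combine Proposition
\ref{prop:gap} with \eqref{eq:implication}.

(3) By (1) we have $\alpha\in J_N$, so there is $\beta$ with
$D_N(\alpha)=t_N(\beta)+\alpha\beta$. Now \eqref{eq:half} and \eqref{eq:full}
give (3b). If $G$ is amenable, then $t_N=t$ by Proposition \ref{prop:sym}, and
Lemma \ref{lem:formula} gives (3a).

(4) Assertion (4a) is Proposition \ref{prop:rec} (1). In the situation of (4b),
we have $t_N(\beta)=t(\beta)$ by \eqref{eq:implication}, and Proposition
\ref{prop:rec} (2) applies. In the situation of (4c), the same proposition gives
$t_N(\beta)=t(\beta)$. By Lemma \ref{lem:formula} and \eqref{eq:full},
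\[
D_N(\alpha)=t_N(\beta)+\alpha\beta=t(\beta)+\alpha\beta\ge D(\alpha).
\]
The reverse inequality holds by inclusion.
\end{proof}

\end{document}
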